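\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\wt}[1]{\widetilde{#1}}
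\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pr}{pr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmintro}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{algo}[prop]{Algorithm}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}

\title[Symplectic Tensor Product Multiplicities]{On Deciding the Nonvanishing
of Tensor Product Multiplicities for Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

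\begin{document}

\begin{abstract}
We give a deterministic algorithm which decides whether a tensor product of
irreducible representations of $\mathrm{Sp}_{2n}(\mathbb C)$ has a nonzero
invariant, in time polynomial in $n$ and in the number of boxes of the highest
weights. This settles the type $C$ case of a conjecture of Mulmuley and Sohoni
for weights given as Young diagrams. For three factors, two of the weights may
be written in binary. The proof derandomizes a Pfaffian identity test. It rests
on a structure theorem: if the Pfaffian vanishes identically, then its kernel
always contains a nonzero nilpotent element, in a suitable sense.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}\label{subsec:motivation}
Let $c_{\lambda\mu}^\nu$ be the multiplicity of the irreducible representation
$V(\nu)$ of a complex reductive group in $V(\lambda)\otimes V(\mu)$. It counts
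the lattice points of an explicit polytope \cite{BZ01}. For $\GL_n$, the
saturation theorem of Knutson and Tao \cite{KT99} says that this polytope has a
lattice point as soon as it is non-empty. Hence linear programming decides
whether $c_{\lambda\mu}^\nu\neq0$ in polynomial time, with the rank as part of
the input \cite{MS05,DM06}; see \cite{BI13} for a combinatorial algorithm.
Mulmuley and Sohoni conjectured that a polynomial time algorithm exists in the
other types as well \cite[Conjecture~2]{MS05}.

A small example shows what goes wrong for symplectic groups. Let $V=\C^4$ with
symplectic form $\omega$. The representation $V(1,1)$ of $\Sp_4$ is the standard
representation of $\SO_5$, and its tensor cube has no invariants. On the other
hand, $V(2,2)$ consists of the traceless symmetric $5\times5$ matrices, and
$\tr(ABC)$ is an invariant. Thus saturation fails. To see the reason, take three
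Lagrangian subspaces $L_1,L_2,L_3\subseteq V$ and a symmetric $3\times3$ matrix
$b$, and consider the alternating form
\[
\Omega(v,v')=\sum_{i,j}b_{ij}\,\omega(v_i,v'_j)\qquad
\text{on }L_1\oplus L_2\oplus L_3.
\]
By classical invariant theory, the Pfaffians of these forms span the invariant
functionals on $V(1,1)^{\otimes3}$. In general position, $L_3$ is the graph of a
symmetric form on $L_1$. Diagonalizing this form splits $V$ into two orthogonal
planes, each of which meets every $L_j$ in a line. Then $\Omega$ is an
orthogonal sum of two alternating forms in three variables, so it is degenerate.
This parity obstruction disappears when the weights are doubled.

Several partial results are known. De Loera and McAllister \cite{DM06} gave a
polynomial time algorithm in fixed rank. Mulmuley and Narayanan \cite{MN07}
treated arbitrary rank, assuming a positivity conjecture from \cite{DM06}.
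Belkale--Kumar \cite{BK10} and Sam \cite{Sam12} proved that $2$ is a saturation
factor for $\Sp_{2n}$; this decides whether $c_{2\lambda,2\mu}^{2\nu}$ vanishes,
but not whether $c_{\lambda\mu}^{\nu}$ does. If $n$ is large compared with the
numbers of rows, the multiplicities are Newell--Littlewood numbers, and these are
saturated for even total size by a theorem of Min \cite{Min24}. Saturation in
type $D$ is the subject of the recent preprint \cite{OAI26}. For $\Sp_{2n}$ and
arbitrary weights we know of no deterministic polynomial time algorithm in the
literature, even when the weights are given as Young diagrams. The purpose of
this paper is to provide one.

\subsection{Main results}
We index the irreducible representations of $\Sp_{2n}(\C)$ by partitions with at
most $n$ rows.

\begin{thmintro}[Theorem~\ref{thm:main} and Corollary~\ref{cor:binary}]
There is a deterministic algorithm which, given $n$ and partitions
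$\lambda^1,\dotsc,\lambda^s$, decides whether
\[
\bigl(V(\lambda^1)\otimes\dotsb\otimes V(\lambda^s)\bigr)^{\Sp_{2n}}\neq0
\]
in time polynomial in $n$, $s$, and $|\lambda^1|+\dotsb+|\lambda^s|$. Moreover,
whether $c_{\lambda\mu}^\nu\neq0$ can be decided in deterministic time polynomial
in $n$, $\mu_1$, and the bit lengths of $\lambda$ and $\nu$.
\end{thmintro}

The conjecture in \cite{MS05} asks for more, namely for a (strongly) polynomial
algorithm when all three weights are written in binary. We do not prove this,
and we do not treat type $B$.

As in the example, there is a family of alternating forms $\Omega_p$, depending
polynomially on a parameter $p$, such that invariants exist if and only if some
$\Omega_p$ is non-degenerate. This is a variant of Sam's description of
invariants by Pfaffians \cite{Sam12}, which builds on \cite{DW00}. Evaluation at
a random point gives a probabilistic test, of the kind that Pak and Robichaux
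\cite{PR25} use for Schubert coefficients. The difficulty is to remove the
randomness.

To this end we attach to each $v\in\Ker\Omega_p$ a matrix $f_v$ with entries in
$\C(z)$. It is a section of a tensor product of two parabolic symplectic bundles
on $\PP^1$, a construction familiar from symplectic strange duality
\cite{Abe08}. The main technical result is the following.

\begin{thmintro}[Theorem~\ref{thm:nilpotent}]
Assume that $\Omega_p$ has the largest rank occurring in the family. Then every
two-dimensional subspace of $\Ker\Omega_p$ contains a vector $v\neq0$ such that
$f_v$ is nilpotent.
\end{thmintro}

At such a point the kernel extends along every deformation. To first order, this
is the standard tangent space argument for generic homomorphisms (cf.\
\cite{Sch92}), and it shows that the matrices $f_v$ commute. We go on to orders
two and three. A counterexample to the theorem then produces a curve of genus one
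carrying a bundle of Lie algebras $\fsp_{2m}$, $m\ge2$, without global sections,
and no such bundle exists. This last step is akin to the fact that elliptic
solutions of the classical Yang--Baxter equation occur only in type $A$
\cite{BD82}.

Nilpotent kernel vectors are useful because their deformations within a
Jacobson--Morozov parabolic are unobstructed, for the reason exploited in
\cite{DLP88} for Springer fibres. Hence a first order condition at a single
point can certify that all $\Omega_p$ are degenerate. The algorithm changes one
coordinate of $p$ at a time so as to improve a refinement of the rank. This form
of local search is borrowed from Geelen's matching algorithm \cite{Gee00}. When
the search stops, either the certificate holds or the kernel has no nonzero
nilpotent element.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we prove the Pfaffian criterion and collect facts on adeles
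and on symplectic Lie algebras. In \S\ref{sec:lattices} we define the matrices
$f_v$ and study their deformations. Theorem~\ref{thm:nilpotent} is proved in
\S\ref{sec:generic}. In \S\ref{sec:algo} we give the certificate and
Algorithm~\ref{algo}, and we deduce the main theorem. The routine estimates for
degrees and running times are in Appendix~\ref{appendix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $V=\C^{2n}$, with basis $e_1,\dotsc,e_{2n}$ and with the symplectic form
$\omega$ that pairs $e_i$ with $e_{2n+1-i}$. Put
$V_a\coloneqq\langle e_1,\dotsc,e_a\rangle$, so that $V_a^\perp=V_{2n-a}$. Let
$\fn\subseteq\fsp(V)$ be the subalgebra of strictly lower triangular matrices.

We fix non-empty partitions $\lambda^1,\dotsc,\lambda^s$ with at most $n$ rows
and with $d$ boxes in total. Let $\mathcal C$ be the set of all their columns.
The column $c\in\mathcal C$ belongs to $\lambda^{j(c)}$ and has length $a(c)$.
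Let $U$ be the vector space with basis $(u_c)_{c\in\mathcal C}$, and put
\[
E\coloneqq\bigoplus_{c\in\mathcal C}V_{a(c)}=\C^d.
\]
Let $\cP$ be the affine space of tuples $p=(X_1,\dotsc,X_s,b)$, where
$X_j\in\fn$ and $b=(b_{cc'})$ is a symmetric matrix indexed by $\mathcal C$. We
use independent matrix entries as coordinates. With
$\gamma_j\coloneqq\exp X_j$, we define an alternating form on $E$ by
\[
\Omega_p(v,v')\coloneqq\sum_{c,c'}b_{cc'}\,
\omega\bigl(\gamma_{j(c)}v_c,\gamma_{j(c')}v'_{c'}\bigr).
\]
We call $p$ \emph{generic} if the rank of $\Omega_p$ is as large as possible.

\subsection{The Pfaffian criterion}

\begin{prop}\label{prop:pfaffian}
The representation $V(\lambda^1)\otimes\dotsb\otimes V(\lambda^s)$ has a nonzero
invariant if and only if $\Omega_p$ is non-degenerate for some $p\in\cP$.
\end{prop}
\begin{proof}
Both statements are false if $d$ is odd, so let $d$ be even. Consider
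\[
\varepsilon(p)\coloneqq\bigwedge_{c}\bigwedge_{i\le a(c)}
\bigl(\gamma_{j(c)}e_i\otimes u_c\bigr)\in\textstyle\bigwedge^d(V\otimes U).
\]
The vector $\bigotimes_{j(c)=j}e_1\wedge\dotsb\wedge e_{a(c)}$ is a highest
weight vector of weight $\lambda^j$. Hence the $\varepsilon(p)$ span a copy of
$\bigotimes_jV(\lambda^j)$. By complete reducibility, it has a nonzero invariant
if and only if some invariant functional on $\bigwedge^d(V\otimes U)$ is nonzero
on some $\varepsilon(p)$. The algebra of $\Sp(V)$-invariants in
$\bigwedge(V\otimes U)^*$ is generated in degree two
\cite[Theorem~2]{How89}, that is, by the forms $\omega\otimes b$ with $b$
symmetric. By polarization, its part of degree $d$ is spanned by the powers
$(\omega\otimes b)^{d/2}$. The value of such a power on $\varepsilon(p)$ is
$(d/2)!$ times the Pfaffian of $\Omega_p$.
\end{proof}

\subsection{Adelic lattices}\label{subsec:adeles}
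A reference for this subsection is \cite[Ch.\,II]{Ser88}. Let $F=\C(z)$. For
$x\in\PP^1$ we denote by $F_x$ the completion and by $\cO_x$ its valuation ring.
Let $\A$ be the ring of adeles and $\OO=\prod_x\cO_x$. For a finite-dimensional
$F$-vector space $P$ we write $P_x=P\otimes_FF_x$ and $P(\A)=P\otimes_F\A$.

An \emph{$\OO$-lattice} in $P(\A)$ is the product of the completed stalks of a
vector bundle with generic fibre $P$. A \emph{lattice} is any $\C$-subspace
$\Lambda$ lying between two $\OO$-lattices. Its index is
\[
\ind\Lambda\coloneqq\dim(P\cap\Lambda)-\dim P(\A)/(P+\Lambda).
\]
For an $\OO$-lattice, the two spaces on the right are $H^0$ and $H^1$ of the
bundle. If $\Lambda\subseteq\Lambda'$, then
$\ind\Lambda'=\ind\Lambda+\dim\Lambda'/\Lambda$. We call $\Lambda$
\emph{acyclic} if $P(\A)=P\oplus\Lambda$.

A non-degenerate symmetric form on $P$ induces the pairing
$\langle a,a'\rangle=\sum_x\res_x(a,a')\,dz$ on $P(\A)$. The subspace $P$ is
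isotropic by the residue theorem. If $\Lambda$ is a self-dual $\OO$-lattice, then
Serre duality gives
\begin{equation}\label{eq:serre}
P+\Lambda=(P\cap\Lambda)^\perp.
\end{equation}
If $L$ is a finite extension of $F$, then $L\otimes_F\A$ is the ring of adeles of
$L$, and $\res_x\Tr_{L/F}(a)\,dz=\sum_{y\mid x}\res_y a\,dz$.

\subsection{Two lemmas on symplectic Lie algebras}

\begin{lem}\label{lem:local}
Let $M\neq0$ be a symplectic space over $\C((\pi))$, and put $\cO=\C[[\pi]]$. The
normalizer of any $\cO$-lattice in $\fsp(M)$ is contained in the stabilizer $\fh$
of an $\cO$-lattice $\cM\subseteq M$ with
$\pi\cM^\vee\subseteq\cM\subseteq\cM^\vee$. The trace form is integral on such an
$\fh$. The radical $\fu$ of its reduction is an ideal of $\fh/\pi\fh$, and one of
the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\fu\neq0$, and $\fu$ is its own centralizer in $\fh/\pi\fh$;
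\item $\fu=0$, the lattice $\cM$ is proportional to $\cM^\vee$, and
$\fh\cong\fsp_{\dim M}(\C)\otimes\cO$.
\end{enumerate}
In the second case we call $\fh$ \emph{hyperspecial}.
\end{lem}
\begin{proof}
The normalizer is a Lie algebra which is finitely generated as an $\cO$-module.
Its elements have integral eigenvalues on $\fsp(M)=S^2M$, hence on $M$. By
Poincar\'e--Birkhoff--Witt and Cayley--Hamilton, the associative algebra it
generates is a finitely generated $\cO$-module. Hence it stabilizes a lattice.
Choose a stable lattice $\cM\subseteq\cM^\vee$ which is maximal with this
property. The lattice $\cM+(\pi\cM^\vee\cap\pi^{-1}\cM)$ is again stable and
contained in its dual, so it equals $\cM$. This forces
$\pi\cM^\vee\subseteq\cM$.

Write $\cM=\cM_1\perp\cM_2$ with $\cM_1=\cM_1^\vee$ and $\cM_2=\pi\cM_2^\vee$, of
ranks $r_1$ and $r_2$. Inside $S^2M$ we have
$\fh=S^2\cM_1\oplus\pi^{-1}S^2\cM_2\oplus\cM_1\cM_2$. Therefore
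\[
\fh/\pi\fh=\bigl(\fsp_{r_1}(\C)\oplus\fsp_{r_2}(\C)\bigr)\ltimes
(\C^{r_1}\otimes\C^{r_2}),
\]
and $\fu$ is the abelian ideal $\C^{r_1}\otimes\C^{r_2}$.
\end{proof}

\begin{lem}\label{lem:elliptic}
Let $\cE$ be a vector bundle of rank at least $4$ on a smooth projective curve of
genus one, with a perfect alternating pairing into a line bundle $\cL$. Then
$\fsp(\cE)=S^2\cE\otimes\cL^{-1}$ has a nonzero global section.
\end{lem}
\begin{proof}
The slope of $\cE$ is $\frac12\deg\cL$. If a subbundle $\cS$ has larger slope,
then $S^2\cS\otimes\cL^{-1}$ has positive degree and hence a nonzero section. So
let $\cE$ be semistable. By Atiyah's classification \cite{Ati57}, we have
$\cE=\bigoplus_{\cS}\cS\otimes\mathcal U_{\cS}$, where the $\cS$ are pairwise
non-isomorphic stable bundles of the same slope as $\cE$, and each
$\mathcal U_{\cS}\neq0$ is an iterated extension of trivial line bundles.
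Moreover, a stable bundle has coprime rank and degree, and it is determined by
its rank and determinant. In particular, each $\cS$ has rank at most $2$.

The summand for $\cS$ is paired with the summand for $\cS^\vee\otimes\cL$. If
these differ for some $\cS$, then the endomorphism which is $1$ on the first,
$-1$ on the second, and $0$ on all others is a section of $\fsp(\cE)$. Otherwise,
for each $\cS$, one of $S^2\cS\otimes\cL^{-1}$ and
$\bigwedge^2\cS\otimes\cL^{-1}$ has a nonzero section. In the first case we are
done. In the second case $\cS$ has rank $2$ and determinant $\cL$, which
determines it. We are left with $\cE=\cS\otimes\mathcal U$, where $\mathcal U$
has rank at least $2$. Then $\fsp(\cE)$ contains $\bigwedge^2\mathcal U$, which
is a nonzero iterated extension of trivial line bundles.
\end{proof}

\section{Kernel vectors as matrices over $\C(z)$}\label{sec:lattices}

\subsection{The lattices $\Lambda_p$ and $\fs_p$}
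Let $W=U\oplus U^*$ with $U$ and $U^*$ isotropic and
$\omega(u_c,u_{c'}^*)=\delta_{cc'}$. Consider the symplectic $F$-vector space
$T\coloneqq(V\perp W)\otimes F$. We identify $\fg\coloneqq\fsp(T)$ with $S^2T$ by
letting $tt'$ act as $t''\mapsto\omega(t,t'')t'+\omega(t',t'')t$, and we equip
$\fg$ with the trace form. Let $\vartheta$ be $1$ on $V$ and $-1$ on $W$.
Conjugation by $\vartheta$ gives a decomposition $\fg=\fk\oplus\fp$ with
\[
\fk=\bigl(\fsp(V)\oplus\fsp(W)\bigr)\otimes F,\qquad \fp=V\otimes W\otimes F.
\]
On $\fp$ the trace form equals $-2\,\omega\otimes\omega$.

For $x\in\PP^1$ we assign weights to the basis vectors of $T$. At the point
$x=j\in\{1,\dotsc,s\}$ we put
\[
\val_j(e_i)=\frac{n+\frac12-i}{2n+1},\qquad
\val_j(u_c)=-\val_j(u_c^*)=\frac{a(c)+\frac12}{2n+1}\quad\text{if $j(c)=j$.}
\]
All other weights, at these and at all other points, are zero. We extend $\val_x$
to $T_x$ by $\val_x(\sum a_kt_k)=\min_k(\ord_xa_k+\val_xt_k)$, where the $t_k$
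are the basis vectors. On $\fg_x$ we take the operator valuation, for which
$\val_x(t_kt_l)=\val_xt_k+\val_xt_l$. Define
\begin{align*}
\Lambda_0&\coloneqq\{a\in\fp(\A)\mid\val_xa>-\tfrac12
\text{ for all $x\neq\infty$, and }\val_\infty a\ge1\},\\
\fs_0&\coloneqq\{\xi\in\fk(\A)\mid\val_x\xi\ge0\text{ for all $x$}\}.
\end{align*}
Explicitly, $\Lambda_0$ imposes the following conditions at the finite points.
At $x=j(c)$, the coefficient of $u_c$ has at most a simple pole, with residue in
$V_{a(c)}$, and the coefficient of $u_c^*$ is regular, with value in
$V_{a(c)}^\perp$. At all other finite points both coefficients are regular. It
follows that $\Lambda_0$ is a self-dual $\OO$-lattice. It is stable under the Lie
algebra $\fs_0$.

We view $b$ as the element of $\fsp(W)$ which kills $U^*$ and maps $u_{c'}$ to
$\sum_cb_{cc'}u_c^*$. Let $\gamma(p)\in(\Sp(V)\times\Sp(W))(\A)$ be $\gamma_j$ at
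$x=j$, $1+zb$ at $x=\infty$, and $1$ elsewhere. Letting group elements act by
conjugation, we put
\[
\Lambda_p\coloneqq\gamma(p)\Lambda_0,\qquad \fs_p\coloneqq\gamma(p)\fs_0,\qquad
K_p\coloneqq\fp\cap\Lambda_p.
\]
For a commutative $\C$-algebra $R$, a subscript $R$ denotes the tensor product
with $R$ over $\C$. For $p\in\cP(R)$ we define likewise
$\Lambda_p=\gamma(p)(\Lambda_0)_R$ and $K_p=\fp_R\cap\Lambda_p$.

\begin{lem}\label{lem:kernel}
For $p\in\cP(R)$ there is an isomorphism $\Ker\Omega_p\cong K_p$ given by
\[
v\longmapsto f_v\coloneqq\sum_c\frac{\gamma_{j(c)}v_c\otimes u_c}{z-j(c)}
+\sum_{c,c'}b_{cc'}\,\gamma_{j(c')}v_{c'}\otimes u_c^*.
\]
\end{lem}
\begin{proof}
Write $f\in\fp_R$ as $f_U+f_{U^*}$. The conditions which $\Lambda_p$ imposes on
$f_U$ say that it equals the first sum, for a unique $v\in E_R$. The part
$f_{U^*}$ must be regular at all finite points, and $f_{U^*}-zbf_U$ must vanish
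at $\infty$. Hence $f_{U^*}$ is constant and equals the second sum. The remaining
conditions say that $\sum_{c'}b_{cc'}\gamma_{j(c')}v_{c'}$ is orthogonal to
$\gamma_{j(c)}V_{a(c)}$ for every $c$, that is, $v\in\Ker\Omega_p$.
\end{proof}

\begin{lem}\label{lem:holomorphic}
Let $p\in\cP$, and let $\sigma\in\overline F$ be an eigenvalue of an element of
$K_p$. Then $\sigma^2\,dz$ is a holomorphic differential on the smooth projective
curve with function field $F(\sigma^2)$.
\end{lem}
\begin{proof}
The valuation of an eigenvalue is at least that of the operator. Let $y$ lie
over $x$ with ramification index $e$. If $x\neq\infty$, then
$\ord_y\sigma^2>-e$ and $\ord_ydz=e-1$. If $x=\infty$, then
$\ord_y\sigma^2\ge2e$ and $\ord_ydz=-e-1$.
\end{proof}

\begin{ex*}
In the example of \S\ref{subsec:motivation}, let $v$ be a kernel vector supported
in one of the two planes. On this plane $f_v^2$ is self-adjoint, hence a scalar
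in $F$. Since $\PP^1$ has no nonzero holomorphic differentials, the scalar is
zero. Thus $f_v$ is nilpotent.
\end{ex*}

\subsection{Deformations}
Let $\ft_p\subseteq\fk(\A)$ be the span of the logarithmic derivatives
$(\partial\gamma)\gamma^{-1}$ at $p$ in the coordinate directions. It consists of
a copy of $\fn$ at each of the points $1,\dotsc,s$ and of the elements $zb'$ at
$\infty$, with $b'$ symmetric.

\begin{lem}\label{lem:versal}
One has $\fk(\A)=\fk+\fs_p+\ft_p$.
\end{lem}
\begin{proof}
We use that $H^1(\PP^1,\cO(k))=0$ for $k\ge-1$. First,
$\fsp(V)\otimes\A=\fsp(V)\otimes(F+\OO)$. At the point $j$, the algebra $\fs_p$
contains the preimage in $\fsp(V)\otimes\cO_j$ of a Borel subalgebra
complementary to $\fn$. At the other points it contains $\fsp(V)\otimes\cO_x$.
This takes care of $\fsp(V)$.

Filter $\fsp(W)=S^2W$ by the degree in $U^*$. Since $1+zb$ acts trivially on the
graded pieces, we may replace $\fs_p$ with $\fs_0$ and treat each monomial
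separately. For $u_cu_{c'}$, $u_cu_{c'}^*$, and $u_c^*u_{c'}^*$, the lattice
$\fs_0$ contains the line bundles $\cO$, $\cO(-[j(c')])$, and
$\cO(-[j(c)]-[j(c')])$, respectively. In the last case $\ft_p$ adds a simple pole
at $\infty$. Thus in each case we obtain a line bundle of degree at least $-1$.
\end{proof}

From now on, $R$ denotes an Artin local $\C$-algebra with residue field $\C$ and
maximal ideal $\fm$. A \emph{deformation} of $\Lambda_p$ over $R$ is a submodule
$\wt\Lambda=\wt\gamma(\Lambda_p)_R$ with $\wt\gamma\in\exp(\fk(\A)\otimes\fm)$.
It is isotropic. We put $\wt K\coloneqq\fp_R\cap\wt\Lambda$. The letters
$\delta$ and $\epsilon$ denote variables of square zero.

\begin{lem}\label{lem:lift}
Let $\wt\Lambda$ be a deformation of $\Lambda_p$ over $R$.
\begin{enumerate}[label=(\roman*)]
\item\label{lift-i} If $f\in\wt K$ satisfies
$[\fk(\A),f]\subseteq\fp_R+\wt\Lambda$, then $f$ commutes with $\wt K$.
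\item\label{lift-ii} If $p$ is generic, then for every quotient $R'$ of $R$ the
module $\wt K$ surjects onto the corresponding module over $R'$.
\item\label{lift-iii} If $p$ is generic, then any two elements of $\wt K$
commute.
\end{enumerate}
\end{lem}
\begin{proof}
An element $g\in\wt K$ is orthogonal to $\fp_R+\wt\Lambda$. In \ref{lift-i} we
therefore have $\langle\xi,[f,g]\rangle=\langle[\xi,f],g\rangle=0$ for all
$\xi\in\fk(\A)$, so that $[f,g]=0$.

By Lemma~\ref{lem:versal} and induction on the length of $R$, we can write
$\wt\gamma\gamma(p)=k\gamma(\wt p)k'$, where $k\in\exp(\fk\otimes\fm)$,
$k'\in\exp(\fs_0\otimes\fm)$, and $\wt p\in\cP(R)$ lifts $p$. Then
$\wt K=kK_{\wt p}$. Near a generic point $\Omega$ has constant rank, so its
kernel is a vector bundle whose formation commutes with base change. Now
\ref{lift-ii} follows from Lemma~\ref{lem:kernel}.

Let $f\in\wt K$ and $\xi\in\fk(\A)$. By \ref{lift-ii} there is $f_1\in\fp_R$ with
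$f+\delta f_1\in(1+\delta\xi)\wt\Lambda[\delta]$. This means
$f_1-[\xi,f]\in\wt\Lambda$, so \ref{lift-iii} follows from \ref{lift-i}.
\end{proof}

\section{The generic kernel}\label{sec:generic}

\begin{thm}\label{thm:nilpotent}
Let $p\in\cP$ be generic. Then every two-dimensional subspace of $K_p$ contains a
nonzero nilpotent element.
\end{thm}

\begin{cor}\label{cor:nilpotent}
Assume that $d$ is even and that $\Omega_p$ is degenerate for all $p$. Then $K_p$
contains a nonzero nilpotent element for every $p\in\cP$.
\end{cor}
\begin{proof}
The kernels have even dimension, so the assertion holds for generic $p$. The
pairs $(p,[v])$ with $v\in\Ker\Omega_p$ and $f_v$ nilpotent form a closed subset
of $\cP\times\PP(E)$, and its image in $\cP$ is closed.
\end{proof}

For the rest of this section we fix a generic $p$, which we omit from the
notation, and linearly independent elements $f,g\in K$.

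\subsection{Slopes}
Since $f$ and $g$ commute, $T\otimes_F\overline F$ is the sum of joint generalized
eigenspaces $T_\chi$. We call the pairs
$\chi=(\chi(f),\chi(g))\in\overline F^2$ which occur the \emph{weights}. We have
$\vartheta T_\chi=T_{-\chi}$, and $T_\chi$ is orthogonal to $T_{\chi'}$ unless
$\chi+\chi'=0$. The weights of $(\ad f,\ad g)$ on $\fg=S^2T$ are the sums
$\chi+\chi'$; the nonzero ones are called \emph{roots}. After adding a constant
multiple of $g$ to $f$, we may assume $\alpha(f)\neq0$ for every root $\alpha$.
We call $\alpha(g)/\alpha(f)$ the \emph{slope} of $\alpha$.

Let $\fg=\fg^0\oplus\fg^1$ be the decomposition such that $\ad f$ is nilpotent on
$\fg^0$ and invertible on $\fg^1$. Thus $\fg^1$ is the sum of the generalized
root spaces, each of which is stable under $\fg^0$. The decomposition is
orthogonal and compatible with $\fg=\fk\oplus\fp$, and $K\subseteq\fp^0$ by
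Lemma~\ref{lem:lift}.\ref{lift-iii}. For a deformation $\wt\Lambda$ over $R$ we
put
\[
\wt\Lambda^1\coloneqq\{a\in\fp^1(\A)_R\mid
a+a_0\in\wt\Lambda\text{ for some }a_0\in\fp^0_R\}.
\]
Note that $a_0$ is required to be rational, not merely adelic.

\begin{lem}\label{lem:second}
\begin{enumerate}[label=(\roman*)]
\item\label{second-i} $\Lambda^1$ is an acyclic self-dual lattice in $\fp^1(\A)$.
\item\label{second-ii} Let $\wt f,\wt g\in\fp^0_R\cap\wt\Lambda$ be lifts of
$f,g$. Then $\wt\Lambda^1$ is stable under the operator
$\wt\Psi\coloneqq\ad\wt g\circ(\ad\wt f)^{-1}$ of $\fp^1_R$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\Lambda^1$ lies between $\Lambda\cap\fp^1(\A)$ and the projection of
$\Lambda$ to $\fp^1(\A)$, so it is a lattice. It is isotropic because $\Lambda$
and $\fp^0$ are. From $K\subseteq\fp^0$ we get $\fp^1\cap\Lambda^1=0$. By
\eqref{eq:serre} we also get $\fp^1(\A)\subseteq\fp+\Lambda$, whence
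$\fp^1(\A)=\fp^1\oplus\Lambda^1$. As both summands are isotropic, $\Lambda^1$ is
self-dual.

For \ref{second-ii}, let $a+a_0\in\wt\Lambda$ be as in the definition. Write
$a=[\eta,\wt f]$ with $\eta\in\fk^1(\A)_R$. The deformation
$(1-\delta\eta)\wt\Lambda[\delta]$ over $R[\delta]$ contains
\[
(1-\delta\ad\eta)\bigl(\wt f+\delta(a+a_0)\bigr)=\wt f+\delta a_0.
\]
By Lemma~\ref{lem:lift} it also contains an element $\wt g+\delta g_1$ with
$g_1\in\fp_R$, and the two commute. Hence
$[\wt f,g_1]=-[a_0,\wt g]\in\fg^0_R$, which forces $g_1\in\fp^0_R$. Applying
$1+\delta\ad\eta$ to $\wt g+\delta g_1$, we find
$[\eta,\wt g]+g_1\in\wt\Lambda$. Thus $\wt\Psi a=[\eta,\wt g]\in\wt\Lambda^1$.
\end{proof}

Take $R=\C$. Then $\Psi=\ad g\circ(\ad f)^{-1}$ preserves the $\OO$-lattice
spanned by $\Lambda^1$, so its characteristic polynomial has coefficients in
$F\cap\OO=\C$. Every slope is an eigenvalue of $\Psi$ on $\fp^1$, because
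$\vartheta$ exchanges the root spaces for $\alpha$ and $-\alpha$. We conclude:
\begin{equation}\label{eq:slopes}
\text{the slope of every root lies in $\C$.}
\end{equation}
For $\kappa\in\C$, let $\fg_\kappa=\fk_\kappa\oplus\fp_\kappa$ be the sum of the
generalized root spaces of slope $\kappa$. These subspaces are defined over $F$
and are pairwise orthogonal. The projections onto the $\fp_\kappa$ are
polynomials in $\Psi$ with complex coefficients. Hence
$\Lambda^1=\bigoplus_\kappa\Lambda^1_\kappa$, where $\Lambda^1_\kappa$ is an
acyclic self-dual lattice in $\fp_\kappa(\A)$. It follows that
\[
N_\kappa\coloneqq\{\xi\in\fk_\kappa(\A)\mid[\xi,f]\in\Lambda^1_\kappa\}
\]
is an acyclic lattice in $\fk_\kappa(\A)$.

\begin{lem}\label{lem:third}
The lattice $\bigoplus_{\kappa'\neq\kappa}\Lambda^1_{\kappa'}$ is stable under
$\ad N_\kappa$.
\end{lem}
\begin{proof}
Let $\xi\in N_\kappa$ and $a\in\Lambda^1_{\kappa'}$ with $\kappa'\neq\kappa$. The
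sum of two roots of slopes $\kappa$ and $\kappa'$ is nonzero and has neither of
these slopes. Hence $[\xi,a]$ lies in the sum of the $\fp_{\kappa''}(\A)$ with
$\kappa''\neq\kappa,\kappa'$. We have to show that it lies in $\Lambda^1$.

The elements $a$, $[\xi,f]$, and $[\xi,g]=\Psi[\xi,f]$ lie in $\Lambda^1$. Choose
$a_0,f_0,g_0\in\fp^0$ such that $a+a_0$, $[\xi,f]+f_0$, and $[\xi,g]+g_0$ lie in
$\Lambda$. The deformation $\wt\Lambda=(1-\epsilon\xi)\Lambda[\epsilon]$ contains
$\wt f=f+\epsilon f_0$ and $\wt g=g+\epsilon g_0$. By
Lemma~\ref{lem:second}.\ref{second-ii}, $\wt\Lambda^1$ is stable under $\wt\Psi$.
The generalized eigenspaces of $\wt\Psi$ are the $\fp_{\kappa''}[\epsilon]$, so
$\wt\Lambda^1$ is stable under the projections onto them. Applying
$1-\epsilon\ad\xi$ to $a+a_0$ gives
\[
a-\epsilon[\xi,a_0]-\epsilon[\xi,a]\in\wt\Lambda^1.
\]
The first two terms have slopes $\kappa'$ and $\kappa$. Therefore
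$\epsilon[\xi,a]\in\wt\Lambda^1$.

This means that there are $a_1,a_2\in\fp^0$ such that
$(1+\epsilon\ad\xi)(\epsilon[\xi,a]+a_1+\epsilon a_2)$ lies in
$\Lambda[\epsilon]$. The coefficient of $\epsilon$ shows
$[\xi,a]+[\xi,a_1]\in\Lambda^1$. Since $[\xi,a_1]\in\fp_\kappa(\A)$, we obtain
$[\xi,a]\in\Lambda^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nilpotent}}
Assume that $\C f+\C g$ contains no nonzero nilpotent element. We derive a
contradiction in four steps.

\medskip
\textit{Step~1: The weights.} A nonzero weight $\chi$ has the same slope as the
root $2\chi$, so its slope is constant. At least two slopes occur, since
otherwise some $g-\kappa f$ would be nilpotent. If $\chi$ and $\chi'$ have
different slopes, then \eqref{eq:slopes} for the root $\chi+\chi'$ gives
$\chi(f)/\chi'(f)\in\C$. Fix a nonzero eigenvalue $\sigma$ of $f$. It follows
that the nonzero weights are the $\sigma\rho$, where $\rho$ runs through a finite
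subset $\Upsilon\subseteq\C^2\smallsetminus\{0\}$ which spans $\C^2$.

The Galois group of $\overline F/F$ permutes the weights, so the conjugates of
$\sigma$ are constant multiples of $\sigma$. Let $\Gamma\subseteq\C^\times$ be
the group generated by these constants and $-1$. It preserves $\Upsilon$, and the
conjugates of $\sigma^2$ are the $\zeta^2\sigma^2$ with $\zeta\in\Gamma$. Let
$\Sigma$ be the curve with function field $L\coloneqq F(\sigma^2)$. By
Lemma~\ref{lem:holomorphic}, its genus is at least one.

Choose linearly independent $\rho_1,\rho_2\in\Upsilon$ which minimize
$|\det(\rho_1,\rho_2)|/(\lVert\rho_1\rVert\,\lVert\rho_2\rVert)$ for the standard
Hermitian norm. After changing the sign of $\rho_2$ if necessary, we have
$\lVert\rho_1-\rho_2\rVert>\lVert\rho_2\rVert$. The pair
$(\rho_1,\rho_1-\rho_2)$ then gives a smaller positive value. Hence
$\rho_1-\rho_2$ is not proportional to any element of $\Upsilon$. Let $\kappa$
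and $\kappa'$ be the slopes of the roots $\sigma(\rho_1-\rho_2)$ and
$\sigma(\rho_1+\rho_2)$; they are distinct. The linear form
$\ell(\rho',\rho'')\coloneqq\rho''-\kappa\rho'$ has no zero on $\Upsilon$ and
satisfies $\ell(\rho_1)=\ell(\rho_2)$.

\medskip
\textit{Step~2: A centralizer.} Let $h\in\fp$ be the semisimple part of
$g-\kappa f$. It acts on $T_{\sigma\rho}$ by $\sigma\ell(\rho)\neq0$, and its
kernel is the weight space $T_0$. Its centralizer in $\fk$ is
$\fk^0\oplus\fk_\kappa$.

Let $\ell_1=\ell(\rho_1),\ell_2,\dotsc$ represent the $\Gamma$-orbits in
$\ell(\Upsilon)$, and put $\Upsilon_i\coloneqq\Upsilon\cap\ell^{-1}(\ell_i)$.
Together the $\Upsilon_i$ form a system of representatives for
$\Upsilon/\Gamma$. For $\rho\in\Upsilon_i$, the space
$\bigoplus_{\zeta\in\Gamma}T_{\zeta\sigma\rho}$ descends to an $F$-subspace
$T[\rho]\subseteq T$. These subspaces are pairwise orthogonal and
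$\vartheta$-stable. We have $T[\rho]=M_\rho\oplus hM_\rho$, where
$M_\rho\coloneqq T[\rho]\cap(V\otimes F)$. We make $T[\rho]$ an $L$-vector space
by letting $\sigma^2$ act as $\ell_i^{-2}h^2$. Since $h^2$ is self-adjoint, the
form $\omega$ on $M_\rho$ is the trace of a unique $L$-bilinear symplectic form.
Put $M_i\coloneqq\bigoplus_{\rho\in\Upsilon_i}M_\rho$. Note that $\dim_LM_1\ge4$,
because $\rho_1,\rho_2\in\Upsilon_1$.

Let $\fc$ consist of the elements of $\fk$ which commute with $h$ and kill
$\Ker h$. Such an element is determined by its restriction to
$\bigoplus_iM_i$, which is an arbitrary element of the symplectic Lie algebra
commuting with $h^2$. Thus
\[
\fc=\bigoplus_i\fsp_L(M_i)=\fz\oplus\fk_\kappa,\qquad\text{where}\quad
\fz\coloneqq\fc\cap\fk^0=\bigoplus_i\bigoplus_{\rho\in\Upsilon_i}\fsp_L(M_\rho).
\]
The description of $\fz$ holds because on each $T[\rho]$ the semisimple part of
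$f$ is a constant multiple of $h$. Let $\beta$ be the $L$-valued trace form of
$\fc$ on $\bigoplus_iM_i$. The trace form of $\fg$ restricts to
$2\Tr_{L/F}\beta$. Hence $\fk_\kappa$ is the orthogonal complement of $\fz$ for
$\beta$. In particular, it is a non-degenerate $L$-subspace which contains
$M_{\rho_1}M_{\rho_2}\subseteq S^2_LM_1$.

Put $\fp'\coloneqq\bigoplus_{\kappa''\neq\kappa}\fp_{\kappa''}=[\fk,h]$ and
$\Lambda'\coloneqq\Lambda^1\cap\fp'(\A)$. The lattice $\Lambda'$ is acyclic and
self-dual. For $a\in\fc$ we define
\[
\iota(a)\coloneqq\vartheta ah.
\]
This is an element of $\fp$ which anticommutes with $h$ and kills $\Ker h$, so it
lies in $\fp'$. Conversely, every such element is of this form. The map
$\iota\colon\fc\to\fp'$ is injective and $\fc$-equivariant, and
\begin{equation}\label{eq:iota-form}
\tr\bigl(\iota(a)\iota(a')\bigr)=-\tr(aa'h^2)=
-2\ell_1^2\Tr_{L/F}\bigl(\sigma^2\beta(a,a')\bigr)
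\qquad\text{for }a,a'\in\fsp_L(M_1).
\end{equation}
The space $T_{\zeta\sigma\rho_1}T_{\zeta'\sigma\rho_2}\subseteq S^2T\otimes_F
\overline F$ anticommutes with $h$ if and only if $\zeta=\zeta'$. This is also
the condition for it to have slope $\kappa'$. Hence
\begin{equation}\label{eq:P12}
\iota(M_{\rho_1}M_{\rho_2})=\fp_{\kappa'}\cap T[\rho_1]T[\rho_2].
\end{equation}

\medskip
\textit{Step~3: A symplectic bundle on $\Sigma$.} By Lemma~\ref{lem:third},
$N_\kappa$ normalizes the lattice $\iota^{-1}(\Lambda')$ of $\fc(\A)$. For
$y\in\Sigma$, let $N_y$ be the $\cO_y$-span of the components at $y$ of the
elements of $N_\kappa$. By Lemma~\ref{lem:local}, we have
$N_y\subseteq\bigoplus_i\fh_{i,y}$, where $\fh_{i,y}$ is the stabilizer of a
lattice $\cM_{i,y}\subseteq M_{i,y}$ as in that lemma. For almost all $y$ we take
for $\cM_{i,y}$ the span of a fixed symplectic basis of $M_i$.

In particular, $\beta$ is integral on $N_y$. The vector bundle on $\Sigma$ defined
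by $\prod_yN_y$ therefore has degree at most zero, with equality only if $\beta$
is unimodular on every $N_y$. Riemann--Roch gives
\[
0=\ind N_\kappa\le\ind\prod_yN_y
=\text{degree}+\text{rank}\cdot(1-\text{genus})\le0.
\]
Thus $N_\kappa=\prod_yN_y$, each $N_y$ is unimodular, and $\Sigma$ has genus one.
The holomorphic differential $\sigma^2\,dz$ then has no zeros.

Being unimodular, $N_y$ is an orthogonal summand of $\bigoplus_i\fh_{i,y}$.
Intersecting with the first factor $\fh_y\coloneqq\fh_{1,y}$, we obtain
\[
\fh_y=N'_y\oplus Z_y,\qquad\text{where }N'_y=\fh_y\cap N_y\neq0
\text{ and }Z_y=\fh_y\cap\fz_y.
\]
Here $N'_y$ is unimodular and $[Z_y,N'_y]\subseteq N'_y$. Denote the reduction
modulo a uniformizer $\pi$ at $y$ by a bar. The radical $\fu$ of the trace form on
$\overline\fh_y$ is an ideal contained in $\overline Z_y$, so it commutes with
$\overline{N'_y}$. This excludes the first case of Lemma~\ref{lem:local}. Hence
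$\fh_y$ is hyperspecial. The lattices $\cM_{1,y}$ therefore define a vector
bundle $\cE$ on $\Sigma$ with a perfect alternating pairing into a line bundle,
and $\fsp(\cE)$ corresponds to $\prod_y\fh_y$.

The subalgebra generated by $\overline{N'_y}$ is normalized by $\overline Z_y$, so
it is a nonzero ideal of the simple Lie algebra $\overline\fh_y$. By Nakayama's
lemma, $N'_y$ generates $\fh_y$. We view elements of $\fh_y$ as adeles supported
at $y$. Since $N'_y\subseteq N_\kappa$, Lemma~\ref{lem:third} gives
\begin{equation}\label{eq:stable}
[\fh_y,\Lambda']\subseteq\Lambda'.
\end{equation}
Finally, by Lemma~\ref{lem:local}, the projection of $Z_y$ to
$\fsp(M_{\rho,y})$ lies in a stabilizer $\fh_{\rho,y}$ on which $\beta$ is
integral. As $Z_y$ is unimodular, it equals
$\bigoplus_{\rho\in\Upsilon_1}\fh_{\rho,y}$, and each $\fh_{\rho,y}$ is
hyperspecial.

\medskip
\textit{Step~4: The contradiction.} We identify $\fsp_L(M_1)$ with its image under
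$\iota$. By \eqref{eq:iota-form}, the residue pairing on $\fsp(M_{1,y})$ is a
nonzero multiple of $\res_y\beta(a,a')\,\sigma^2\,dz$. Let $\pr_y$ and $\pr'_y$ be
the orthogonal projections of $\fp'(\A)$ onto $\fsp(M_{1,y})$ and onto its
subspace $(M_{\rho_1}M_{\rho_2})_y$.

For $i=1,2$, write $\fh_{\rho_i,y}=\fsp_{2m_i}(\C)\otimes\cO_y$, and let $C_i$ be
the Casimir operator of $\fsp_{2m_i}(\C)$. This Lie algebra acts on
$T[\rho_i]_y$ by a sum of standard representations, and it kills the orthogonal
complement. Hence $C_1C_2$ acts on $\fg(\A)$ as a nonzero multiple of the
projection onto $T[\rho_1]_yT[\rho_2]_y$. By \eqref{eq:P12}, it acts on both
$\fp_{\kappa'}(\A)$ and $\fsp(M_{1,y})$ as a nonzero multiple of $\pr'_y$. It
preserves $\fh_y$ and, by \eqref{eq:stable}, also $\Lambda'$. We draw two
conclusions:
\begin{enumerate}[label=(\alph*)]
\item\label{concl-a} $\pr'_y(\fh_y)$ is an orthogonal summand of $\fh_y$, and hence
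a nonzero unimodular lattice;
\item\label{concl-b} $\pr'_y(\Lambda')=\pr'_y(\Lambda^1_{\kappa'})$ is contained in
$\Lambda'$, and hence isotropic.
\end{enumerate}

We claim that $\pr_y(\Lambda')\subseteq\fh_y$. Otherwise $\pr_y(\Lambda')$
contains an element $a\in\pi^{-k}\fh_y\smallsetminus\pi^{1-k}\fh_y$ with $k\ge1$.
By \eqref{eq:stable} it also contains the span of all brackets
$[a_1,[a_2,\dotsc[a_r,a]\dotso]]$ with $r\ge1$ and $a_i\in\fh_y$. This span is an
$\cO_y$-module. Since $\overline\fh_y$ is simple, it equals $\pi^{-k}\fh_y$ by
Nakayama's lemma. Thus $\pr'_y(\Lambda')$ contains $\pi^{-1}\pr'_y(\fh_y)$. The
latter is not isotropic, by \ref{concl-a} and because $\sigma^2\,dz$ does not
vanish at $y$. This contradicts \ref{concl-b} and proves the claim.

By the claim, $\prod_y\fh_y$ is orthogonal to $\Lambda'$, and hence contained in
$\Lambda'$. Therefore $H^0(\Sigma,\fsp(\cE))\subseteq\fp'\cap\Lambda'=0$. This
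contradicts Lemma~\ref{lem:elliptic} and finishes the proof.\qed

\section{The algorithm}\label{sec:algo}

\subsection{A certificate for vanishing}
Let $f\in\fp$ be nilpotent. It belongs to an $\mathfrak{sl}_2$-triple whose
semisimple element $H$ lies in $\fk$, and over $\overline F$ the group
$\Sp(V)\times\Sp(W)$ has finitely many nilpotent orbits in $\fp$ \cite{KR71}.
(For $f=0$ we take $H=0$.) The filtration of $T$ by the eigenvalues of $H$ depends
only on $f$, since
\begin{equation}\label{eq:filtration}
T^{\ge k}=\sum_{i-j=k,\ i,j\ge0}\Img f^i\cap\Ker f^{j+1}.
\end{equation}
Let $\fq=\fq(f)$ be its stabilizer in $\fk$. By the representation theory of
$\mathfrak{sl}_2$, the space $\fr\coloneqq[\fq,f]$ is the sum of the eigenspaces of
$\ad H$ in $\fp$ with eigenvalue at least $2$. It contains $f$ and is stable under
$\fq$. For $f\in K_p$ we put
\[
\fd_p(f)\coloneqq\{\xi\in\fq(\A)\mid[\xi,f]\in\Lambda_p\}.
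\]

\begin{prop}\label{prop:certificate}
Let $p\in\cP$, and let $f\in K_p$ be nonzero and nilpotent. If
\begin{equation}\label{eq:certificate}
\fk(\A)=\fk+\fd_p(f)+\fs_p,
\end{equation}
then $\Omega_{p'}$ is degenerate for all $p'\in\cP$.
\end{prop}
\begin{proof}
Let $\wt p\in\cP(R)$ be a lift of $p$. We show by induction on the length of $R$
that
\[
\gamma(\wt p)\gamma(p)^{-1}=kqk'\qquad\text{and}\qquad q^{-1}f\in(\Lambda_p)_R
\]
for some $k\in\exp(\fk\otimes\fm)$, $q\in\exp(\fq(\A)\otimes\fm)$, and
$k'\in\exp(\fs_p\otimes\fm)$. Let $I\neq0$ be an ideal contained in $\fm$ with
$\fm I=0$, and lift a solution over $R/I$ arbitrarily to $R$. Then $q^{-1}f$ lies
in $\fr(\A)_R$, and hence in $(\Lambda_p)_R+\fr(\A)\otimes I$. Since
$\fr=[\fq,f]$, we can multiply $q$ by an element of $\exp(\fq(\A)\otimes I)$ to
achieve $q^{-1}f\in(\Lambda_p)_R$. The two sides of the first equation now differ
by an element of the central subgroup $\exp(\fk(\A)\otimes I)$. By
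\eqref{eq:certificate} it can be absorbed into $k$, $q$, and $k'$ without
destroying the second condition. This completes the induction.

It follows that $kf\in kq(\Lambda_p)_R=\Lambda_{\wt p}$. By
Lemma~\ref{lem:kernel}, the kernel of $\Omega_{\wt p}$ contains a vector which is
nonzero modulo $\fm$. Hence $\det\Omega_{\wt p}=0$. As $R$ and $\wt p$ are
arbitrary, the polynomial $\det\Omega$ vanishes to infinite order at $p$, so it is
zero.
\end{proof}

\subsection{Profiles}
Let $K_p^\flat$ be the space of $f\in K_p$ such that $\tr(fw)=0$ for every
product $w$ of one or more elements of $K_p$. Its elements are nilpotent. If $K_p$
is commutative, then $K_p^\flat$ is the set of all nilpotent elements of $K_p$.

Let $p\in\cP(\Q)$ and $1\le i\le d$. By Lemma~\ref{lem:kernel} we may view
$K_p^\flat$ as a subspace of $E=\C^d$ defined over $\Q$. Let
$f_{p,i}\in K_p^\flat$ be the orthogonal projection of the $i$-th basis vector for
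the standard scalar product. We fix an integer $D\ge0$, to be chosen in
Lemma~\ref{lem:bounds}. Let $\fs_p(D)$ be obtained from $\fs_p$ by multiplying the
component at $\infty$ by $z^D$.

\begin{defn}
The \emph{profile} of $(p,i)$ is the quadruple of integers
\[
\Bigl(\dim K_p,\ \dim K_p^\flat,\ -\dim_F[\fk,f_{p,i}],\
\dim_\C\bigl(\fq(f_{p,i})\cap\fs_p(D)\bigr)\Bigr).
\]
We order profiles lexicographically.
\end{defn}

The next lemma is proved in Appendix~\ref{appendix}.

\begin{lem}\label{lem:bounds}
There are integers $D$ and $B$, given by fixed polynomials in $n+d$, with the
following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{bounds-i} For all $p\in\cP$ and all nilpotent $f\in K_p$, the vector
bundle $\fq(f)(\A)\cap\fs_p(D)$ is generated by its global sections.
\item\label{bounds-ii} If one coordinate of $p\in\cP(\Q)$ varies in $\Q$, then the
profile of $(p,i)$ is the same for all but at most $B$ of its values.
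\item\label{bounds-iii} The entries of a profile are bounded by a polynomial in
$n+d$. If all coordinates of $p$ lie in $\{0,\dotsc,B\}$, then the profile of
$(p,i)$ can be computed in time polynomial in $n+d$.
\end{enumerate}
\end{lem}

We call the common value in \ref{bounds-ii} the \emph{general profile} of the
coordinate line.

\begin{lem}\label{lem:line}
Let $p(t)$ be a coordinate line with $p(0)=p\in\cP(\Q)$, and let $\xi\in\ft_p$ be
the logarithmic derivative of $\gamma(p(t))$ at $t=0$. The general profile of
$(p(t),i)$ is at most the profile of $(p,i)$. If the two are equal, then
\[
[\xi,K_p]\subseteq\fp+\Lambda_p\qquad\text{and}\qquad
\xi\in\fk+\fd_p(f_{p,i})+\fs_p.
\]
\end{lem}
\begin{proof}
We repeatedly use the following fact about a matrix with entries regular at
$t=0$. Its kernel for general $t$ has at most the dimension of its kernel at
$t=0$, and in case of equality the kernels form a vector bundle near $t=0$. We
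treat the four entries of the profile in turn. Each time we show that the general
value is at most the value at $t=0$, and we continue under the assumption of
equality.

\textit{Step~1.} The fact applies to $K_{p(t)}=\Ker\Omega_{p(t)}$. In case of
equality, every $a\in K_p$ extends to $a+ta_1+\dotsb\in K_{p(t)}$. Then
$a_1-[\xi,a]\in\Lambda_p$, which gives the first inclusion.

\textit{Step~2.} In a local basis of $K_{p(t)}$, the equations of
$K^\flat_{p(t)}$ are regular at $t=0$, so the fact applies again. In case of
equality, choose a local basis of $K^\flat_{p(t)}$ defined over $\Q$. Its Gram
matrix is invertible at $t=0$. Hence $f(t)\coloneqq f_{p(t),i}=f+tf_1+\dotsb$ is
regular at $t=0$, with $f=f_{p,i}$.

\textit{Step~3.} The rank of $\ad f(t)$ on $\fk$ for general $t$ is at least its
rank at $t=0$. Assume equality. The generic point of the curve $f(t)$ lies in one
of the finitely many nilpotent orbits over $\overline F$. The element $f$ lies in
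the closure of this orbit, and its own orbit has the same dimension. So $f$ lies
in that orbit. Hence $f_1=[\eta,f]$ for some $\eta\in\fk$. With
$\xi'\coloneqq\xi-\eta$, Step~1 gives
\begin{equation}\label{eq:xi-f}
[\xi',f]\in\Lambda_p.
\end{equation}
On the orbit, $a\mapsto\fq(a)$ is an equivariant map to a Grassmannian, and hence a
morphism. So the spaces $\fq(f(t))$ form a subbundle near $t=0$, which modulo
$t^2$ equals $(1+t\ad\eta)\fq$, where $\fq=\fq(f)$.

\textit{Step~4.} The spaces $\fq(f(t))\cap\fs_{p(t)}(D)$ lie in a fixed
finite-dimensional complex subspace of $\fk$. There they are cut out by linear
equations which are regular at $t=0$, so the fact applies once more. In case of
equality, every $a\in\fq\cap\fs_p(D)$ extends to $a+ta_1+\dotsb$. Then
$a_1-[\eta,a]\in\fq$ and $a_1-[\xi,a]\in\fs_p(D)$, whence
$[\xi',a]\in\fq+\fs_p(D)$. By Lemma~\ref{lem:bounds}.\ref{bounds-i}, these
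elements $a$ span $\fq(\A)\cap\fs_p(D)$ over $\OO$. Removing the factor $z^D$, we
obtain
\begin{equation}\label{eq:xi-q}
[\xi',\fq(\A)\cap\fs_p]\subseteq\fq(\A)+\fs_p.
\end{equation}

Fix $x\in\PP^1$. The filtration \eqref{eq:filtration} is the sum of self-dual
filtrations of $V\otimes F$ and $W\otimes F$. The stabilizer of $\val_x$ in
$(\Sp(V)\times\Sp(W))(F_x)$ contains an Iwahori subgroup. By the Iwasawa
decomposition \cite[(7.3.1)]{BT72}, there are therefore symplectic bases of
$V\otimes F_x$ and $W\otimes F_x$ which split both the filtration and the
transport of $\val_x$ by $\gamma(p)$. Let $H_x$ be the grading operator of the
filtration in these bases. It lies in $\fq_x\cap\fs_{p,x}$, and $\ad H_x$ is
diagonalizable on $\fk_x/\fq_x$ with negative integer eigenvalues. Hence
$\ad H_x$ is injective on $\fk_x/(\fq_x+\fs_{p,x})$, and \eqref{eq:xi-q} implies
$\xi'\in\fq(\A)+\fs_p$. As $[\fs_p,f]\subseteq\Lambda_p$, it follows from
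\eqref{eq:xi-f} that $\xi'\in\fd_p(f)+\fs_p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{algo}\label{algo}
Discard the empty partitions. If $d=0$, answer ``yes''. If $d$ is odd, answer
``no''. Otherwise start with $(p,i)=(0,1)$ and proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item\label{algo-1} Compute the profiles of all pairs $(p',i')$ such that
$1\le i'\le d$, the coordinates of $p'$ lie in $\{0,\dotsc,B\}$, and $p'$ differs
from $p$ in at most one coordinate.
\item If one of these pairs has a smaller profile than $(p,i)$, replace $(p,i)$
with the first such pair and return to \ref{algo-1}.
\item Answer ``yes'' if $K_p^\flat=0$, and ``no'' otherwise.
\end{enumerate}
\end{algo}

\begin{thm}\label{thm:main}
Algorithm~\ref{algo} runs in time polynomial in $n$, $s$, and $d$. It answers
``yes'' if and only if $V(\lambda^1)\otimes\dotsb\otimes V(\lambda^s)$ has a
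nonzero $\Sp_{2n}$-invariant.
\end{thm}
\begin{proof}
We may assume that $d$ is even and positive. The profile decreases in each round
but the last. By Lemma~\ref{lem:bounds}.\ref{bounds-iii}, there are polynomially
many rounds, and each takes polynomial time.

Let $(p,i)$ be the final pair. By Lemma~\ref{lem:bounds}.\ref{bounds-ii}, the
general profile of each coordinate line through $p$ was attained by one of the
pairs examined in the last round. By Lemma~\ref{lem:line}, it therefore equals the
profile of $(p,i)$. That lemma and Lemma~\ref{lem:versal} now give
\[
[\fk(\A),K_p]\subseteq\fp+\Lambda_p\qquad\text{and}\qquad
\fk(\A)=\fk+\fd_p(f_{p,i})+\fs_p.
\]
In particular, $K_p$ is commutative by Lemma~\ref{lem:lift}.\ref{lift-i}.

Assume $K_p^\flat=0$. Then $K_p$ contains no nonzero nilpotent element. By
Corollary~\ref{cor:nilpotent}, some $\Omega_{p'}$ is non-degenerate.

Assume $K_p^\flat\neq0$. Then $f_{p,i'}\neq0$ for some $i'$, and the third entry
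of the profile of $(p,i')$ is negative. By minimality, $f_{p,i}\neq0$. By
Proposition~\ref{prop:certificate}, all $\Omega_{p'}$ are degenerate.

In both cases the answer is correct by Proposition~\ref{prop:pfaffian}.
\end{proof}

\begin{cor}\label{cor:binary}
Whether $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$ can be decided in
deterministic time polynomial in $n$, $\mu_1$, and the bit lengths of $\lambda$ and
$\nu$.
\end{cor}
\begin{proof}
Let $E_1,\dotsc,E_n$ be the simple root vectors of $\fsp_{2n}$, and let
$\alpha_i^\vee$ be the simple coroots. By \cite{PRV67}, $c_{\lambda\mu}^\nu$ is the
dimension of the space of vectors of weight $\nu-\lambda$ in $V(\mu)$ which are
killed by $E_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$ for all $i$. The
coordinates of the weights of $V(\mu)$ have absolute value at most $\mu_1$. Hence
$E_i^{2\mu_1+1}$ kills $V(\mu)$, and we may assume $|\nu_k-\lambda_k|\le\mu_1$ for
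all $k$. Define $\lambda'$ by
$\langle\lambda',\alpha_i^\vee\rangle=
\min\{\langle\lambda,\alpha_i^\vee\rangle,2\mu_1\}$, and put
$\nu'=\lambda'+\nu-\lambda$. Then $\nu'$ is dominant and
$c_{\lambda\mu}^{\nu}=c_{\lambda'\mu}^{\nu'}$. The partitions $\lambda'$, $\mu$,
and $\nu'$ have $O(n^2\mu_1)$ boxes. Since $V(\nu')$ is self-dual,
Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:bounds}}\label{appendix}
We call a quantity \emph{small} if it is bounded by a fixed polynomial in $n+d$.
We use the following operations on matrices of small size whose entries are
polynomials of small degree in $z$, or in $z$ and $t$: forming a product of a small
number of matrices, and computing a rank, a kernel, an image, a sum, or an
intersection. By Cramer's rule, after choosing a nonzero minor of maximal size, the
resulting bases again have polynomial entries of small degree. Over $\Q[z]$ these
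operations take polynomial time, by interpolation and Gaussian elimination
\cite{Edm67}. The same is true for a fixed number of successive stages, each
consisting of a small number of such operations.

Put $\Delta=\prod_{j=1}^s(z-j)$. For $f\in K_p$, the entries of $\Delta f$ are
polynomials of degree at most $s$. By \eqref{eq:filtration}, if $f$ is nilpotent,
then $\fq(f)$ has a basis of polynomial matrices of degree at most some small
$D_0$. The definition of $\fs_p$ shows that, with $r=\dim_F\fk$, it lies between
two vector bundles isomorphic to $\cO(-s-2)^r$ and $\cO(s+2)^r$, which do not
depend on $p$. Hence the bundle $\fq(f)(\A)\cap\fs_p$ has degree at least
$-r(D_0+s+2)$, and each of its line bundle summands has degree at most $s+2$. So
each summand has degree at least $-r(D_0+2s+4)$. This proves \ref{bounds-i} with
$D=r(D_0+2s+4)$. It also shows that the entries of a profile are small.

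The entries of $\gamma_j^{\pm1}$ are polynomials of degree less than $2n$ in the
coordinates of $p$. The profile of $(p,i)$ is computed in the following stages.
\begin{enumerate}[label=(\arabic*)]
\item Compute a basis of $\Ker\Omega_p$ and the corresponding matrices
$\Delta f_v$.
\item Find products $w$ of these matrices which form an $F$-basis of the
non-unital algebra they generate. To do so, multiply the products found so far by
the generators until the span stops growing. There are at most $(\dim_FT)^2$ such
products, each with at most $(\dim_FT)^2$ factors.
\item Solve the equations $\tr(fw)=0$ for these products, comparing coefficients of
powers of $z$. This gives $K_p^\flat$. Invert a Gram matrix to obtain $f_{p,i}$.
\item Compute the rank of $\ad f_{p,i}$ on $\fk$, the filtration
\eqref{eq:filtration}, and equations for $\fq(f_{p,i})$.
\item Compute $\fq(f_{p,i})\cap\fs_p(D)$ inside the space of $\xi\in\fk$ such that
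$\Delta\xi$ is polynomial of degree at most $D+s+2$.
\end{enumerate}
This proves \ref{bounds-iii}. For \ref{bounds-ii}, carry out the same computation
with one coordinate of $p$ replaced by an indeterminate $t$. It uses a small number
of nonzero minors, each a polynomial of small degree in $z$ and $t$. For all but a
small number $B$ of values $t_0\in\Q$, none of them becomes the zero polynomial in
$z$ at $t=t_0$. For these values the computation specializes to a valid computation
at $t_0$, with the same ranks and hence the same profile.\qed

\end{document}
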